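\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{tikz-cd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ora}[1]{\overrightarrow{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\def\D{\mathcal{D}}
\def\E{\mathcal{E}}
\def\F{\mathcal{F}}
\def\G{\Gamma}
\def\M{\mathcal{M}}
\def\R{\mathcal{R}}
\def\Y{\mathcal{Y}}
\def\vr{\varphi}
\def\bp{\mathbf{p}}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\Rat}{Rat}
\DeclareMathOperator{\Roots}{Root}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\val}{val}
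\DeclareMathOperator{\an}{an}

\begin{document}

\setcounter{tocdepth}{1}

\title{On moduli spaces of tropical roots via rational functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abreu, Pacini and Secco proved that $r$-roots of divisors on tropical curves, with coefficients in an abelian group, are parametrized by a generalized cone complex built from flows modulo $r$. We give a short proof, by showing that roots and flows are the same quotient of a set of rational functions. We also obtain their morphism from the skeleton of the Jarvis moduli space by restricting the tropicalization map, with no computation of monodromy.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Moduli spaces of roots of line bundles on curves have several compactifications over $\ol{\M}_{g,n}$. Cornalba \cite{Co} treated theta characteristics. Roots of any order were treated by Jarvis \cite{J98,J00} and by Caporaso, Casagrande and Cornalba \cite{CCC}, among others.

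On the tropical side, theta characteristics were described in \cite{MZ} and \cite{Z}. After Abramovich, Caporaso and Payne \cite{ACP} identified the skeleton of $\ol{\M}_{g,n}$ with the moduli space of extended tropical curves, the moduli space of spin curves was tropicalized in \cite{CMP}. Abreu, Pacini and Secco \cite{APS} then constructed a tropical moduli space of roots of any order. Their main theorem rests on a bijection between the $r$-roots of a divisor and certain flows modulo $r$. For a recent use of such flows, see \cite{BCU}.

In \cite[Section 4]{APS} this bijection is established by writing down a map in each direction. Seven propositions then check that the maps are well defined, that they do not depend on the orientation, the lifting or the model, and that they are mutually inverse. For integer coefficients one can also start from the tropical Abel--Jacobi theorem \cite{MZ,BF}, which shows that the roots form a torsor under $H_1(X,\ZZ/r\ZZ)$; see \cite[Section 3]{HO} for torsion in tropical Jacobians in families. On that route one must still identify this torsor with the torsor of flows, and extend the Abel--Jacobi theorem to other coefficients.

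The purpose of this paper is to give a proof that needs neither those verifications nor the Jacobian.

\subsection{The results}

Fix nonnegative integers $g,n$ with $2g-2+n>0$ and an abelian group $A$. A sequence $\R=(a_1,\dots,a_n,b)$ in $A$ defines a divisor $\D_{\R,X}=\sum a_ip_i+bK_X$ on every stable tropical curve $X$ of genus $g$ with marked points $p_1,\dots,p_n$. Let $r$ be a non-zero integer acting injectively on $A$, and assume that the degree of this divisor lies in $rA$. The complex $\Roots^{r,\trop}_g(A,\R)$ has one cone for each stable graph with an $(A/rA)$-flow whose divisor is the reduction of $\D_{\R,X}$. Our main goal is the following result, which is \cite[Theorem 5.2]{APS}.

\begin{theorem*}[Theorem \ref{thm:moduli}]
Under these hypotheses:
\begin{enumerate}[(i)]
\item the points of $\Roots^{r,\trop}_g(A,\R)$ correspond bijectively to the isomorphism classes of pairs $(X,[\E])$, with $X$ as above and $[\E]$ an $r$-root of $\D_{\R,X}$;
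\item forgetting the root is a morphism of generalized cone complexes to $M_{g,n}^{\trop}$, and its fiber over $[X]$ is the set of $r$-roots of $\D_{\R,X}$ modulo $\Aut(X)$.
\end{enumerate}
\end{theorem*}

The idea is the following. A rational function $f$ with $\divi(f)\equiv\D \pmod r$ determines both a root of $\D$ and a flow:
\[
\left[\frac{\D-\divi(f)}{r}\right]\qquad\text{and}\qquad\text{the slopes of $f$ modulo $r$}.
\]
Every root, and every flow with divisor $\D$ modulo $r$, arises in this way. Moreover, each of the two remembers $f$ exactly up to adding $r$ times a rational function. Hence roots and flows are in bijection (Theorem \ref{thm:roots}). No choices are made, so the bijection commutes with automorphisms, and the explicit formula of \cite{APS} comes out as a consequence.

We also prove the other two theorems in the introduction of \cite{APS}. One describes the poset of flows (Theorem \ref{thm:poset}); there we only condense the original argument. The other concerns the Jarvis stack $\ol{\M}^r_{g,n}(\R)$ of nets of limit $r$-roots.

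\begin{theorem*}[Theorem \ref{thm:skeleton}]
The tropicalization map $\ol{\M}^r_{g,n}(\R)^{\an}\to\ol{\Roots}^{r,\trop}_g(\ZZ,\R)$ is the retraction onto the skeleton followed by a morphism of extended generalized cone complexes. Both factors commute with the maps forgetting the root.
\end{theorem*}

In \cite{APS} this morphism is assembled stratum by stratum, after bounding the monodromy of each stratum with a Galois cover. We define it as the restriction of the tropicalization map to the skeleton, so that there is nothing to glue.

The statements and definitions in this paper are due to \cite{APS}, but no result of that paper is used. The elementary facts in Lemma \ref{lem:mod-r} have precedents, listed in Remark \ref{rem:credit}; our contribution is the direct deduction of the theorems from them. Sections \ref{sec:background}--\ref{sec:moduli} are self-contained. Section \ref{sec:trop} uses the same foundational results on Jarvis' stack and on skeletons as \cite{APS}, and we state them there.

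\section{Background material}\label{sec:background}

\subsection{Graphs}\label{sec:graphs}

Graphs are finite and connected, and may have loops and multiple edges. An oriented edge $e\in\ora{E}(\G)$ has a source $\sigma(e)$, a target $\tau(e)$ and an opposite $-e$. Isomorphisms act on oriented edges, so they may reverse a loop. An \emph{orientation} $\ora{\G}$ is a choice $E(\ora{\G})$ of one element from each pair $\pm e$.

Suppose that $\G$ carries weights $w\colon V(\G)\to\ZZ_{\geq0}$ and legs $L\colon\{1,\dots,n\}\to V(\G)$, and put $m(v)=\val(v)+|L^{-1}(v)|$. The \emph{genus} of $\G$ is $b_1(\G)+\sum_v w(v)$, and $\G$ is \emph{stable} if $2w(v)-2+m(v)>0$ for all $v$. All stable graphs will have genus $g$ and $n$ legs. A \emph{specialization} $\iota\colon\G\to\G'$ is the contraction of a set of edges followed by an isomorphism, each vertex of $\G'$ being weighted by the genus of its preimage. Specializations make the set $\mathcal G_{g,n}$ of isomorphism classes of stable graphs a poset.

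We call $\G$ \emph{$3$-regular} if $w(v)=0$ and $m(v)=3$ for all $v$. It is well known that these graphs have $3g-3+n$ edges and are the maximal elements of $\mathcal G_{g,n}$ (cf.\ \cite{BMV}). Indeed,
\[
3g-3+n-|E(\G)|=\sum_v\big(3w(v)-3+m(v)\big).
\]
The summands are nonnegative and vanish only when $w(v)=0$ and $m(v)=3$. At any other vertex one can trade a unit of weight for a loop, or split the vertex in two.

\subsection{Divisors and flows}

An \emph{$A$-divisor} on $\G$ is a function $V(\G)\to A$, written as a formal sum of vertices. An \emph{$A$-flow} is a function $\vr\colon\ora{E}(\G)\to A$ with $\vr(-e)=-\vr(e)$. We put
\[
\divi(\vr)(v)=\sum_{\tau(e)=v}\vr(e),\qquad \F(\G,D)=\{\vr;\ \divi(\vr)=D\},\qquad H_1(\G,A)=\F(\G,0).
\]
A specialization $\iota$ pushes divisors forward by summing over fibers, and flows by restriction to the edges that are not contracted. A contracted edge contributes $\vr(e)+\vr(-e)=0$ to $\iota_*\divi(\vr)$, so $\iota_*\divi(\vr)=\divi(\iota_*\vr)$.

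\subsection{Tropical curves}\label{sec:curves}

A \emph{tropical curve} $X$ is the metric graph defined by a \emph{model} $(\G,\ell)$, where $\ell\colon E(\G)\to\RR_{>0}$. Subdividing edges gives other models of $X$. A \emph{stable} tropical curve is one with weights and legs that has a stable model. This model is unique and is called \emph{canonical}. Isomorphisms of stable tropical curves are the length-preserving isomorphisms of their canonical models.

Let $\Div(X,A)$ be the group of finitely supported functions $X\to A$. A \emph{flow on $X$} is a flow on some model, where we identify a flow with the one it induces on a subdivision. Flows on $X$ form a group $C_1(X,A)$, with a homomorphism $\divi\colon C_1(X,A)\to\Div(X,A)$. At an interior point of an edge, $\divi(\vr)$ is the jump of $\vr$, up to sign. Hence, for a divisor $\D$ supported on the vertices of a model $\G$,
\begin{equation}\label{eq:intrinsic}
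\F(\G,\D)=\{\vr\in C_1(X,A);\ \divi(\vr)=\D\}.
\end{equation}

The \emph{integral} of $\vr$ along an oriented path $\gamma$ in a model carrying $\vr$ is
\[
\int_\gamma\vr=\sum_{e\in\gamma}\vr(e)\otimes\ell(e)\in A\otimes_\ZZ\RR.
\]
It is unchanged by subdivision. As in \cite{APS}, an \emph{$A$-rational function} is a flow whose integral along every cycle vanishes. For $A=\ZZ$ these are the slopes of the usual tropical rational functions. They form a subgroup $\Rat(X,A)\subset C_1(X,A)$. We write $[\E]$ for the class of a divisor $\E$ modulo $\divi(\Rat(X,A))$.

\subsection{Cone complexes}

A \emph{generalized cone complex} is a topological space presented as the colimit of a diagram of rational cones and face morphisms. A \emph{morphism} is a continuous map which, on each cone, factors through an integral linear map to a cone of the target \cite[Section 2]{ACP}. We allow infinite diagrams, since $A/rA$ may be infinite. The moduli space $M_{g,n}^{\trop}$ is the colimit of the cones $\RR_{\geq0}^{E(\G)}$ over stable graphs and specializations, the face morphisms being extension by zero. Using $\ol{\RR}_{\geq0}=[0,\infty]$ in place of $\RR_{\geq0}$ gives \emph{extended} complexes, such as $\ol{M}_{g,n}^{\trop}$.

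\section{The poset of flows}

In this section we describe the poset that indexes the cones of the moduli space. A \emph{ramification sequence} is a tuple $\R=(a_1,\dots,a_n,b)$ in $A$. It defines on every stable graph the divisor
\[
D_{\R,\G}(v)=(2w(v)-2+\val(v))\,b+\sum_{L(i)=v}a_i,
\]
of degree $\deg\R=\sum a_i+(2g-2)b$. The sum of $2w(v)-2+\val(v)$ over a contracted connected subgraph is the corresponding number at its image. So $\iota_*D_{\R,\G}=D_{\R,\G'}$ for every specialization $\iota\colon\G\to\G'$.

\begin{definition}
Assume $\deg\R=0$. The category $\mathbf F_g(A,\R)$ consists of the pairs $(\G,\vr)$ with $\G$ stable and $\vr\in\F(\G,D_{\R,\G})$. An arrow $(\G,\vr)\to(\G',\vr')$ is a specialization $\iota$ with $\iota_*\vr=\vr'$. The \emph{poset of flows} $\F_g(A,\R)$ is the set of isomorphism classes of pairs, with $(\G,\vr)\geq(\G',\vr')$ when there is such an arrow.
\end{definition}

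A poset is \emph{ranked of dimension $d$} if all its maximal chains have length $d$.

\begin{theorem}[{\cite[Theorem 3.8]{APS}}]\label{thm:poset}
Let $\deg\R=0$.
\begin{enumerate}[(i)]
\item The graph without edges, with the trivial flow, is the least element of $\F_g(A,\R)$. Hence this poset is connected.
\item A pair $(\G,\vr)$ is maximal if and only if $\G$ is $3$-regular.
\item The poset is ranked of dimension $3g-3+n$, with rank function $|E(\G)|$.
\item The forgetful map $\F_g(A,\R)\to\mathcal G_{g,n}$ is surjective and preserves order and rank. Its fiber over $\G$ is $\F(\G,D_{\R,\G})/\Aut(\G)$, which for $\R=0$ is $H_1(\G,A)/\Aut(\G)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Contracting edges of a pair gives a pair. Contracting all of them proves (i). Contracting them one at a time shows that a covering relation changes $|E(\G)|$ by one.

Conversely, let $\iota\colon\G\to\G'$ contract a single edge $e$ of a stable graph, and let $(\G',\vr')$ be a pair. Extend $\vr'$ by zero to a flow $\vr$ on $\G$. The divisor $D_{\R,\G}-\divi(\vr)$ is killed by $\iota_*$, so it equals $a\tau(e)-a\sigma(e)$ for some $a\in A$. Resetting $\vr(\pm e)=\pm a$ gives a pair $(\G,\vr)$ above $(\G',\vr')$.

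Thus a pair is maximal exactly when its graph is, and (ii) and (iii) follow from Section \ref{sec:graphs}. Lifting the least element one edge at a time gives the surjectivity in (iv). The rest of (iv) holds by definition.
\end{proof}

\section{Roots of divisors and rational functions}\label{sec:roots}

In this section we prove the bijection between roots and flows. From now on, $r$ is a non-zero integer such that multiplication by $r$ is injective on $A$. A bar over a flow, a divisor or a ramification sequence denotes reduction modulo $rA$. For $\D\in\Div(X,A)$, the set of \emph{$r$-roots} of $\D$ is
\[
\Roots^{r,\trop}(X,\D)=\{[\E];\ r[\E]=[\D]\}.
\]
Replacing $r$ by $-r$ negates the roots and leaves $rA$ unchanged, so we assume $r>0$.

Let $(\G,\ell)$ be a model of $X$ with an orientation $\ora{\G}$. For $e\in E(\ora{\G})$, let $q_e$ be the point reached from $\sigma(e)$ after travelling a length $\ell(e)/r$ along $e$. Given a flow $\vr$ on $\G$, let $\vr^\flat$ be the flow on $X$ which, on each such $e$, equals $\vr(e)$ from $\sigma(e)$ to $q_e$ and is zero afterwards.

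\begin{lemma}\label{lem:mod-r}
Write $\Rat=\Rat(X,A)$.
\begin{enumerate}[(i)]
\item For every $A$-flow $\vr$ on $\G$, we have $\vr-r\vr^\flat\in\Rat$.
\item If $f\in\Rat$ and $\ol f=0$, then $f\in r\Rat$.
\item If $f\in\Rat$ and $\divi(f)=0$, then $f\in r\Rat$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The integral along each edge $e$ of $\G$ is $\vr(e)\otimes\ell(e)-r\vr(e)\otimes\frac{\ell(e)}{r}=0$.

(ii) Write $f=rh$ with $h$ a flow. Since $A\otimes\RR$ is torsion-free, the integrals of $h$ along cycles vanish.

(iii) Take an oriented model carrying $f$. Let $\lambda\colon A\to\RR$ be any homomorphism and put $h=\lambda\circ f$. Applying $a\otimes t\mapsto\lambda(a)t$, we see that $\sum_{e\in\gamma}h(e)\ell(e)=0$ for every cycle $\gamma$. So $h(e)\ell(e)=H(\tau(e))-H(\sigma(e))$ for some real function $H$ on the vertices, and
\[
\sum_e h(e)^2\ell(e)=\sum_v H(v)\divi(h)(v)=0.
\]
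Hence $h=0$. As $\lambda$ is arbitrary, each $f(e)$ vanishes in $A\otimes\QQ$, so it generates a finite subgroup of $A$. On that subgroup multiplication by $r$ is injective, hence surjective. Thus $\ol f=0$, and (ii) applies.
\end{proof}

\begin{theorem}[{\cite[Theorem 4.16]{APS}}]\label{thm:roots}
Let $\D\in\Div(X,A)$ be supported on $V(\G)$. There is a bijection $\Phi\colon\Roots^{r,\trop}(X,\D)\to\F(\G,\ol\D)$ characterized by
\begin{equation}\label{eq:Phi}
\Phi([\E])=\ol f\quad\text{whenever}\quad \D-r\E=\divi(f)\ \text{ with }f\in\Rat(X,A).
\end{equation}
If $\vr$ is any $A$-flow on $\G$ with $\ol\vr\in\F(\G,\ol\D)$, then $\Phi^{-1}(\ol\vr)$ is the class of
\begin{equation}\label{eq:Delta}
\D_\vr=\frac{\D-\divi(\vr)}{r}+\sum_{e\in E(\ora{\G})}\vr(e)\,\big(q_e-\sigma(e)\big).
\end{equation}
\end{theorem}

\begin{proof}
Let $P=\{f\in\Rat;\ \divi(\ol f)=\ol\D\}$, and consider the maps
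\[
\Roots^{r,\trop}(X,\D)\xleftarrow{\ \rho\ }P\xrightarrow{\ \mu\ }\F(\G,\ol\D),
\qquad
\rho(f)=\left[\frac{\D-\divi(f)}{r}\right],\quad \mu(f)=\ol f.
\]
The first makes sense because $r$ acts injectively on $A$, and the second by Equation \eqref{eq:intrinsic} for $A/rA$.

The map $\rho$ is surjective by the definition of a root. The map $\mu$ is surjective by Lemma \ref{lem:mod-r} (i), since $\mu(\vr-r\vr^\flat)=\ol\vr$. For $f,f'\in P$, items (iii) and (ii) of the lemma give, in this order, the last two equivalences in
\[
\rho(f)=\rho(f')\iff\divi(f-f')\in\divi(r\Rat)\iff f-f'\in r\Rat\iff\mu(f)=\mu(f').
\]
So $\rho$ and $\mu$ are surjections with the same fibers, and $\rho(f)\mapsto\mu(f)$ is the required bijection. Finally, $\Phi^{-1}(\ol\vr)=\rho(\vr-r\vr^\flat)=[\D_\vr]$, because the sum in Equation \eqref{eq:Delta} is $\divi(\vr^\flat)$.
\end{proof}

\begin{remark}\label{rem:credit}
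Expanding $\divi(\vr)$ shows that $\D_\vr$ is the divisor of \cite[Definition 4.1]{APS}, so $\Phi$ and $\Phi^{-1}$ are the maps called $\Phi$ and $\Delta$ there. Since Equation \eqref{eq:Phi} mentions no orientation, lifting or model, the class $[\D_\vr]$ depends on none of them.

On a single edge, the function in Lemma \ref{lem:mod-r} (i) is that of \cite[Lemma 4.3]{APS} up to sign, and $\vr^\flat$ occurs in the proof of \cite[Proposition 4.15]{APS}. Torsion-freeness is used as in (ii) in \cite[Section 3]{HO}. Item (iii) corresponds to \cite[Lemmas 2.1 and 2.5]{APS}, and its proof is the classical energy argument. For $r=2$ and $A=\ZZ$, the parity of slopes is used to test linear equivalence in \cite[Section 5]{JL}.
\end{remark}

\section{The moduli space of tropical roots}\label{sec:moduli}

In this section we let the curve vary. Let $\R$ be a ramification sequence with $\deg\R\in rA$. If $X$ is stable with canonical model $(\G,\ell)$, we write $\D_{\R,X}$ for $D_{\R,\G}$ viewed as a divisor on $X$.

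\begin{definition}
The complex $\Roots_g^{r,\trop}(A,\R)$ is the colimit of the cones $\kappa_{(\G,\vr)}=\RR_{\geq0}^{E(\G)}$ over $\mathbf F_g(A/rA,\ol\R)$. The extended complex $\ol{\Roots}_g^{r,\trop}(A,\R)$ is the colimit of the extended cones $\ol\kappa_{(\G,\vr)}=\ol\RR_{\geq0}^{E(\G)}$.
\end{definition}

For a pair $(\G,\vr)$ in this category, put $s_e=r/\gcd(r,\vr(e))$. Here $\gcd(r,\vr(e))$ is the largest divisor $j$ of $r$ with $\vr(e)\in jA/rA$. The positive integer $s_e$ depends only on $\pm\vr(e)$. As in \cite{APS}, a point $x\in\kappa_{(\G,\vr)}$ is assigned the edge lengths
\begin{equation}\label{eq:lengths}
\ell(e)=s_ex_e.
\end{equation}

\begin{theorem}[{\cite[Theorem 5.2]{APS}}]\label{thm:moduli}
With the notation above:
\begin{enumerate}[(i)]
\item The points of $\Roots_g^{r,\trop}(A,\R)$ correspond bijectively to the isomorphism classes of pairs $(X,[\E])$, where $X$ is a stable tropical curve of genus $g$ with $n$ legs and $[\E]\in\Roots^{r,\trop}(X,\D_{\R,X})$.
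\item Equation \eqref{eq:lengths} defines a morphism of generalized cone complexes
\[
\pi^{\trop}\colon\Roots_g^{r,\trop}(A,\R)\to M_{g,n}^{\trop}.
\]
It sends $(X,[\E])$ to $X$, and its fiber over $[X]$ is $\Roots^{r,\trop}(X,\D_{\R,X})/\Aut(X)$.
\end{enumerate}
\end{theorem}

\begin{proof}
In the colimit, a triple $(\G,\vr,x)$ with $x\in\kappa_{(\G,\vr)}$ is identified with the triple obtained by contracting the edges where $x_e=0$. Face morphisms do not change the isomorphism class of this contracted triple. So the points of the colimit are the isomorphism classes of triples with all $x_e>0$.

By Equation \eqref{eq:lengths}, these are the isomorphism classes of stable tropical curves $X=(\G,\ell)$ together with a flow $\vr\in\F(\G,\ol\D_{\R,X})$. Theorem \ref{thm:roots} replaces the flow by a root. It does so compatibly with isomorphisms, since these preserve $\D_{\R,X}$ and the relation \eqref{eq:Phi}. This proves (i).

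The maps \eqref{eq:lengths} are integral linear and commute with face morphisms, so they define a morphism of colimits. By construction it sends $(X,[\E])$ to $X$. Two pairs $(X,[\E])$ and $(X,[\E'])$ are isomorphic exactly when an automorphism of $X$ takes $[\E]$ to $[\E']$. This proves (ii).
\end{proof}

\section{The tropicalization of the Jarvis moduli space}\label{sec:trop}

In this section we compare the tropical space with the algebraic one. We take $A=\ZZ$ and $\R=(a_1,\dots,a_n,b)$ of degree divisible by $r$. Jarvis' stack is defined over $\ZZ[1/r]$, so we work over an algebraically closed field $k$ in which $r$ is invertible. We give $k$ the trivial valuation.

\subsection{Nets and their combinatorial types}

Let $\Y=\ol{\M}^r_{g,n}(\R)$ be the stack of stable pointed curves $(C,p_1,\dots,p_n)$ with a net of limit $r$-roots of $N=\omega_C^b(\sum a_ip_i)$, called a coherent net of roots in \cite{J00}. Let $\pi\colon\Y\to\ol{\M}_{g,n}$ be the forgetful map. We need only the following results of Jarvis.
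\begin{enumerate}
\item[(J1)] A net on $C$ has an \emph{order} $u_q\in\{0,\dots,r-1\}$ at each branch $q$ of each node. The two orders at a node add up to $0$ or $r$. The pullback of $N$ to the normalization of $C$, twisted by $-\sum u_qq$, is the $r$-th power of a line bundle \cite[Sections 1.1 and 2.1]{J00}.
\item[(J2)] In a family of nets, the order is locally constant along a family of branches of nodes \cite[Propositions 3.3.1 and 5.4.3]{J98}.
\item[(J3)] The stack $\Y$ is a smooth proper Deligne--Mumford stack. Choose coordinates on the universal deformation of $C$ that include a parameter $t_e$ for each node $e$, the node having equation $xy=t_e$. The universal deformation of a net on $C$ is obtained by replacing each $t_e$ by a coordinate $z_e$ with $t_e=z_e^{s_e}$. Here $s_e=r/\gcd(r,u_q)$ for either branch $q$ of $e$ \cite[Theorems 2.4.2 and 2.4.4]{J00}.
\end{enumerate}
By (J3), the locus of singular curves is a normal crossings divisor in $\Y$, which we call the \emph{boundary}, and $\pi$ is toroidal.

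\begin{definition}
The \emph{combinatorial type} of a net on $C$ is $(\G,\vr)$, where $\G$ is the dual graph of $C$ and $\vr(e)\in\ZZ/r\ZZ$ is the order at the branch corresponding to the target end of $e$.\footnote{In \cite[Definition 6.6]{APS} the source end is used, which negates the flow. Since $\divi$ sums incoming values, the target end is the one that gives $\divi(\vr)=\ol D_{\R,\G}$.}
\end{definition}

By (J1), $\vr$ is a flow. Taking degrees on each component of the normalization gives $\divi(\vr)=\ol D_{\R,\G}$. So $(\G,\vr)$ is an object of $\mathbf F_g(\ZZ/r\ZZ,\ol\R)$, and the two meanings of $s_e$ agree.

\subsection{The map from the skeleton}

A point $\psi$ of the topological space $\Y^{\an}$ is represented by a net on a stable curve over the valuation ring of an algebraically closed valued extension of $k$, with valuation $\nu$ taking values in $\RR\cup\{\infty\}$. Let $(\G,\vr)$ be the combinatorial type of the special fiber. If the node $e$ has equation $xy=t_e$, put $\ell(e)=\nu(t_e)$. By definition, $\trop_{\ol\M_{g,n}}(\pi^{\an}(\psi))=(\G,\ell)$; see \cite[Section 1.1]{ACP}. The \emph{tropicalization map} is
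\[
\trop_\Y\colon\Y^{\an}\to\ol{\Roots}_g^{r,\trop}(\ZZ,\R),\qquad
\psi\mapsto\text{the class of }\big(\ell(e)/s_e\big)_e\in\ol\kappa_{(\G,\vr)}.
\]
It is well defined, because isomorphisms and extensions of the valued field preserve lengths and orders. Extending $\pi^{\trop}$ to infinite lengths by Equation \eqref{eq:lengths}, we have
\begin{equation}\label{eq:outer}
\pi^{\trop}\circ\trop_\Y=\trop_{\ol\M_{g,n}}\circ\,\pi^{\an}.
\end{equation}

By a \emph{small chart} we mean an affine scheme $V$, \'etale over $\Y$, with functions $z_1,\dots,z_m$ that are part of a system of \'etale coordinates and whose product cuts out the boundary. We also require $V$ and all intersections of the divisors $\{z_i=0\}$ to be nonempty and irreducible. Let $V^\beth\subset V^{\an}$ be the space of points that extend to the valuation ring. We use the following results of \cite{T} and \cite{ACP}.
\begin{enumerate}
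\item[(S1)] The skeleton $\ol\Sigma(V)$ of a small chart is a subspace of $V^\beth$, which the functions $\nu(z_i)$ identify with $\ol\RR_{\geq0}^m$. The retraction $\bp_V\colon V^\beth\to\ol\Sigma(V)$ preserves these functions \cite[Section 5]{ACP}.
\item[(S2)] The skeleton $\ol\Sigma(\Y)$ is a subspace of $\Y^{\an}$, with a retraction $\bp_\Y\colon\Y^{\an}\to\ol\Sigma(\Y)$. For a finite cover of $\Y$ by small charts, the maps $V^\beth\to\Y^{\an}$ are jointly surjective and commute with the retractions. They present the extended generalized cone complex $\ol\Sigma(\Y)$ as the cones $\ol\Sigma(V)$ glued along face morphisms \cite[Section 6]{ACP}.
\item[(S3)] Since $\pi$ is toroidal, $\pi^{\an}$ commutes with the retractions and restricts to a morphism $\ol\Sigma(\pi^{\an})$ of skeletons \cite[Proposition 6.1.8]{ACP}.
\item[(S4)] We have $\trop_{\ol\M_{g,n}}=\Phi_{\ol\M_{g,n}}\circ\bp_{\ol\M_{g,n}}$ for an isomorphism $\Phi_{\ol\M_{g,n}}\colon\ol\Sigma(\ol\M_{g,n})\to\ol M_{g,n}^{\trop}$ \cite[Theorem 1.2.1]{ACP}.
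\end{enumerate}

\begin{theorem}[{\cite[Theorem 6.10]{APS}}]\label{thm:skeleton}
The restriction $\Phi_\Y$ of $\trop_\Y$ to $\ol\Sigma(\Y)$ is a morphism of extended generalized cone complexes, and the following diagram commutes:
\[
\begin{tikzcd}[column sep=huge,row sep=large]
\Y^{\an}\arrow[r,"{\bp_\Y}"]\arrow[d,"{\pi^{\an}}"']\arrow[rr,bend left=20,"{\trop_\Y}"]
&\ol\Sigma(\Y)\arrow[r,"{\Phi_\Y}"]\arrow[d,"{\ol\Sigma(\pi^{\an})}"']
&\ol{\Roots}_g^{r,\trop}(\ZZ,\R)\arrow[d,"{\pi^{\trop}}"]\\
\ol\M_{g,n}^{\an}\arrow[r,"{\bp_{\ol\M_{g,n}}}"]\arrow[rr,bend right=20,"{\trop_{\ol\M_{g,n}}}"']
&\ol\Sigma(\ol\M_{g,n})\arrow[r,"{\Phi_{\ol\M_{g,n}}}"]
&\ol M_{g,n}^{\trop}
\end{tikzcd}
\]
\end{theorem}

\begin{proof}
Take a $k$-point of $\Y$, of combinatorial type $(\G,\vr)$. By the local structure of families of nodal curves, it has an \'etale neighborhood $V$ with the following properties. The node $e$ has equation $xy=t_e$, with $t_e$ a function on $V$. Its two branches are labelled over $\{t_e=0\}$. The dual graph at any geometric point of $V$ is obtained from $\G$ by contracting the edges $e$ with $t_e\neq0$ at that point.

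By (J3), after shrinking $V$, each $t_e$ is a unit times $z_e^{s_e}$, where the functions $z_e$, for $e\in E(\G)$, make $V$ a small chart. Since $\{z_e=0\}$ is connected, (J2) shows that the node $e$ has the same orders wherever it persists.

Let $\psi\in V^\beth$. The function $z_e$ vanishes at the closed point of the valuation ring exactly when $\nu(z_e)>0$. So the type of the special fiber is obtained from $(\G,\vr)$ by contracting the edges with $\nu(z_e)=0$, and each remaining edge has length $\nu(t_e)=s_e\nu(z_e)$. In other words, the composition of $V^\beth\to\Y^{\an}$ with $\trop_\Y$ is
\begin{equation}\label{eq:chart}
\psi\mapsto\text{the class of }\big(\nu(z_e)\big)_e\in\ol\kappa_{(\G,\vr)}.
\end{equation}

Cover $\Y$ by finitely many such charts. By (S1) and Equation \eqref{eq:chart}, on each cone $\ol\Sigma(V)\cong\ol\kappa_{(\G,\vr)}$ the map $\Phi_\Y$ is the canonical map to the colimit. By (S2), $\Phi_\Y$ is therefore continuous and is a morphism. Since $\bp_V$ preserves the functions $\nu(z_e)$, Equation \eqref{eq:chart} and (S2) also give $\trop_\Y=\Phi_\Y\circ\bp_\Y$.

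The left square and the bottom triangle commute by (S3) and (S4), and the outer rectangle by Equation \eqref{eq:outer}. As $\bp_\Y$ is surjective, the right square commutes too.
\end{proof}

\end{document}
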